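\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[in]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\calA{\mathcal{A}}\def\calE{\mathcal{E}}\def\calH{\mathcal{H}}
\def\calM{\mathcal{M}}\def\calN{\mathcal{N}}\def\calO{\mathcal{O}}
\def\calP{\mathcal{P}}\def\calR{\mathcal{R}}
\def\fa{\mathfrak{a}}\def\fb{\mathfrak{b}}\def\fc{\mathfrak{c}}\def\fg{\mathfrak{g}}
\def\fn{\mathfrak{n}}\def\fp{\mathfrak{p}}\def\fq{\mathfrak{q}}
\def\bbk{\Bbbk}\def\ot{\otimes}
\DeclareMathOperator{\Ass}{Ass}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\str}{str}\DeclareMathOperator{\Spec}{Spec}
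\newcommand{\ac}{\text{\rm !`}}

\begin{document}

\title[Veronese powers and syzygies]{Veronese powers and higher syzygies\\ of polynomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the operad $\calP$ of an arbitrary variety of associative algebras over a field of characteristic zero has finite rate: the $i$-th syzygies of its identities are generated in degrees bounded by a linear function of $i$. In contrast with general operads, passing to Veronese powers improves this bound, down to a level controlled by the PI-exponent $e$ of the variety. Namely, the rate of $\calP^{[d]}$ is at most $C(e)+b/d$, where $C(e)$ depends on $e$ alone, and for all large $d$ it is at least $\sqrt e/4-2$. These results are an operadic counterpart of Backelin's theorems on commutative algebras.
\end{abstract}

\maketitle

\section*{Introduction}

The rate $r(A)$ of a graded algebra $A$ measures how fast the degrees of its syzygies grow, and equals $1$ precisely for Koszul algebras. Backelin \cite{Ba} proved that a commutative algebra generated by finitely many elements of degree one has finite rate, and that its Veronese powers satisfy $r(A^{[d]})\le\lceil r(A)/d\rceil$. The first statement is a homological strengthening of the Hilbert basis theorem, and the second one explains why high Veronese powers are Koszul. Dotsenko, Markl and Remm \cite{DMR} introduced Veronese powers of operads, related them to triple systems and polynomial identities, and showed by examples that the second statement fails for operads. It is then natural to ask whether some class of operads behaves as commutative algebras do.

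The obvious candidates are the quotients $\calP$ of the associative operad, that is, the operads of varieties of associative algebras. For them the role of the Hilbert basis theorem is played by Kemer's solution of the Specht problem \cite{Ke}, which says that the second homology of the bar complex of $\calP$ is finite-dimensional. The higher homology consists of the higher syzygies between the identities; it generates the minimal model of $\calP$, and so indexes the operations of homotopy $\calP$-algebras. We do not know of any earlier bound on the growth of the degrees of these syzygies, even for the identities of $2\times2$ matrices.

In this paper, we prove analogues of both theorems of Backelin for all proper varieties. Let $e=\lim_n(\dim\calP(n))^{1/n}$ be the PI-exponent. We show in Theorem~\ref{th:upper} that
\[
r(\calP^{[d]})\le C(e)+\frac{b}{d}\qquad\text{for all } d\ge1,
\]
where $b$ depends on $\calP$, but $C(e)$ depends only on $e$. For $d=1$, this says that the degrees of the syzygies grow at most linearly. The term $C(e)$ is unavoidable: by Theorem~\ref{th:lower}, we always have $r(\calP^{[d]})\ge\sqrt e/4-2$ for large $d$. Thus, on a family of varieties the number $\limsup_d r(\calP^{[d]})$ is bounded if and only if the exponent is bounded, no matter how large the degrees of the defining identities are. We do not determine the best value of $C(e)$.

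The upper bound is deduced from a bound for arbitrary subspaces of modules of covariants of supermatrices that are closed under substitutions. The closest earlier results concern finite generation only. Besides Kemer's theorem, these are Shchigolev's theorem on T-spaces \cite{Sh} and, in the commutative case, the Noetherianity theorems of \cite{SS,SST,FKK}. We borrow several ideas. The absorption of traces by polynomials is due to Razmyslov \cite{Ra}. Filtering by the first occurrence of a variable is modelled on the Gr\"obner argument of Sam and Snowden \cite{SS}, and our use of a shift functor on Nagpal's theorem on FI-modules \cite{Na}. Linear bounds are extracted from a bigraded resolution as in \cite{CHT,Ko}. An induction that separates a deep part of a submodule from a part supported on a degenerate locus appears in the commutative setting in \cite{FKK}.

\subsection*{Organisation of the paper}
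Section~\ref{sec:recoll} collects what we need about operads, identities and superalgebras. In Section~\ref{sec:coherent}, we introduce coherent modules, state the bound on their syzygies, and prove it for invariants of a reductive group. Section~\ref{sec:super} is devoted to invariants of supergroups. In Section~\ref{sec:proof}, we prove the bound in general. Finally, in Section~\ref{sec:rates}, we obtain the upper and the lower estimates for the rates of Veronese powers.

\section{Recollections}\label{sec:recoll}

For operads, we use the notation of \cite{LV}. The ground field $\bbk$ has characteristic zero. Our results on operads are unaffected by extending it, so we assume it algebraically closed. Vector spaces, subspaces and ideals are $\mathbb Z/2$-graded, the sign rule is always implicit, and homological degrees contribute to parity. Associative algebras need not be unital. A finitely generated supercommutative algebra is a finite module over its even part, so the Nullstellensatz, the Artin--Rees lemma and Krull's intersection theorem apply to it. Its maximal ideals are called its \emph{points}.

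\subsection{Veronese powers, right modules, and rates}

Let $\calP$ be a quotient of $\Ass$. The \emph{Veronese power} $\calP^{[d]}$ is the suboperad generated by $\calP(d+1)$. It is the sum of the components of arities $wd+1$, and we assign to such a component the weight $w$. The operad $\Ass^{[d]}$ has a quadratic Gr\"obner basis, and so is Koszul \cite{DMR}.

The \emph{rate} $r(\calR)$ of an operad $\calR$ generated in weight one is the smallest $c\in[1,\infty]$ such that, for all $i\ge2$, the homology $H_i(\mathsf B(\calR))$ of the bar complex is concentrated in weights at most $1+c(i-1)$.

For a right module $F$ over a Koszul operad $\calA$, we put $\Tor^{\calA}(F)=H(F\circ_\kappa\calA^{\ac})$. This is the collection of generators of the minimal free resolution of $F$; see \cite{Fr} for homological algebra of right modules.

\begin{lemma}\label{lm:change}
Let $\calR$ be a weight graded quotient of a Koszul operad $\calA$, and let $c\ge1$. If $\Tor_q^{\calA}(\calR)$ is concentrated in weights at most $cq$ for all $q\ge1$, then $r(\calR)\le c$.
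\end{lemma}

\begin{proof}
Put $\calH=H(\mathsf B(\calR))$ and $\calN=\Tor^{\calA}(\calR)$, so that $\calN_0$ is the unit collection $\mathbb I$. The minimal free resolution of the right $\calR$-module $\mathbb I$ has the form $\calH\circ\calR$. Applying $-\circ_\kappa\calA^{\ac}$ to it, we get a spectral sequence with $E^1_{p,q}=(\calH_p\circ\calN)_q$ converging to $\calA^{\ac}$. Its bottom row is $\calH$, and the first differential vanishes on that row by minimality. Let $w_p$ be the top weight of $\calH_p$. A nonzero element of $\calH_p$ either survives, and then has weight $p$, or has a nonzero $s$-th differential for some $2\le s\le p$, and then has weight at most $w_{p-s}+c(s-1)$. As $w_0=0$, induction gives $w_p\le1+c(p-1)$ for $p\ge1$.
\end{proof}

\subsection{Varieties of associative algebras}

We call a variety \emph{proper} if it contains a nonzero algebra, but not all algebras. In the following theorem, the first part is due to Kemer, and the others to Giambruno and Zaicev.

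\begin{theorem}[{\cite{Ke}, \cite[Ch.~6, Ch.~8]{GZ}}]\label{th:KGZ}
Let $\calP$ be the operad of a proper variety. Possibly after extending $\bbk$, the following statements hold.
\begin{enumerate}
\item There is a finite-dimensional superalgebra $A$ such that the kernel of $\Ass\to\calP$ consists of the operations that vanish on $A$ with the sign rule, or, equivalently, on its Grassmann envelope.
\item Write $A=B_1\oplus\cdots\oplus B_m\oplus J$, where the $B_j$ are simple and $J$ is the radical. The exponent $e$ of $\calP$ exists, and is the largest value of $\dim(B_{j_1}\oplus\cdots\oplus B_{j_s})$ for distinct indices with $B_{j_1}JB_{j_2}J\cdots JB_{j_s}\ne0$ (zero if $A=J$).
\item If $e\ge2$, the T-ideal of the variety is contained in a product $I_1\cdots I_s$, where $I_j$ is the T-ideal of the Grassmann envelope of a simple superalgebra of dimension $e_j$, and $e_1+\cdots+e_s=e$.
\end{enumerate}
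\end{theorem}

\subsection{Semisimple superalgebras and their groups}\label{sec:groups}

A finite-dimensional simple superalgebra $B$ is either $M(m|n)=\End(W)$, or the supercommutant $Q(n)\subset\End(W)$ of an odd involution of $W=\bbk^{n|n}$. We denote by $\tau$ the supertrace in the first case and the queer trace in the second one. The operators $z\mapsto\pm uzv$ span $\End(B)$, and the supertrace of such an operator is $\tau(u)\tau(v)$ up to a nonzero factor.

If $\tau(1)=0$, then $B$ has an automorphism of order two that changes the sign of $\tau$: conjugation by an odd involution for $M(n|n)$, and the parity automorphism for $Q(n)$. We let $\Gamma$ be the group it generates, put $\Gamma=1$ if $\tau(1)\ne0$, and consider the supergroup $G=B^\times\rtimes\Gamma$. For a semisimple superalgebra $B=\bigoplus_j B_j$, we put $G=\prod_j G_j$. It acts on $B$ by automorphisms. A $G$-module is a rational representation of the reductive group $G_0=B_{\bar0}^\times\rtimes\prod_j\Gamma_j$ with a compatible action of the Lie superalgebra $\fg=B$.

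We use two standard facts. First, for simple $B$ the tensor powers of $W$ are semisimple $B^\times$-modules \cite{BR,Se}, and the multilinear conjugation invariants of elements of $B$ are spanned by products of values of $\tau$ on words \cite{Be1,Be2}.

Second, for a $G_0$-module $M$, the induced module $U(\fg)\ot_{U(\fg_{\bar0})}M$ is projective, and is isomorphic to the module coinduced from $\chi\ot M$ for a fixed one-dimensional $G_0$-module $\chi$ \cite{BF}. Hence projective $G$-modules are injective. They remain projective when tensored with any module. Let $S=\bigoplus_q S^q$ be the polynomial algebra on $\fg_{\bar1}$, the latter regarded as an ordinary vector space. The relative Chevalley--Eilenberg complex is a projective resolution $P_\bullet\to\bbk$ with $P_q$ induced from $S^q$, so that, up to parity,
\begin{equation}\label{eq:CE}
(P_q\ot M)^G\cong(S^q\ot\chi\ot M)^{G_0}
\end{equation}
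naturally in the $G$-module $M$.

\section{Coherent modules and their syzygies}\label{sec:coherent}

\subsection{Modules with labels}

Our induction requires a coloured version of right $\Ass$-modules. Fix a finite set $L$ of \emph{labels}. An \emph{$L$-space} is a vector space $X=\bigoplus_{\sigma\subset L}X_\sigma$; the elements of $X_\sigma$ are said to carry the labels from $\sigma$. A word in the free associative algebra $T(X)$ carries all labels of its letters. We let $T(X)_\sigma$ be the ideal spanned by the words carrying at least the labels from $\sigma$. A homomorphism $T(X)\to T(X')$ is \emph{admissible} if it sends each $X_\sigma$ to $T(X')_\sigma$, and admissible derivations are defined in the same way.

The functor $X\mapsto(T(X)_\sigma)_\sigma$ is the free algebra functor of an operad coloured by the subsets of $L$. By a \emph{module} we mean a right module over that operad, identified with its Schur functor $F$. Thus, $F$ is determined by its multilinear part, and admissible homomorphisms and admissible derivations of both parities act on the spaces $F(X)$. For $L=\varnothing$, a module is a right $\Ass$-module, possibly with a component of arity zero. Tensor products are defined by $(F\ot F')(X)=F(X)\ot F'(X)$. One can always enlarge $L$ by letting $F$ ignore the new labels.

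For an $L$-space $V$, consider the dg algebra
\[
Q_d(V)=T\big((\Ass^{[d]})^{\ac}(V)\big),
\]
with the differential given by the twisting morphism $(\Ass^{[d]})^{\ac}\to\Ass^{[d]}\subset\Ass$. We call the degree in $V$ the \emph{length}. The generators of homological degree $q$ have length $qd+1$, and the differentials of those of degree one are the words of length $d+1$ in $V$. We let each generator carry all labels of the elements of $V$ that it involves. Then the differential is admissible, so $F(Q_d(V))$ is a complex, and it depends exactly on $F$. For $L=\varnothing$, it computes $\Tor^{\Ass^{[d]}}(F)$, and length is arity.

\begin{definition}
Let $t_i^d(F)$ be the supremum of the lengths in which $H_i(F(Q_d(V)))\ne0$ for some $V$. For $a\ge1$, we say that $F$ is \emph{$a$-bounded} if
\begin{itemize}
\item[(A)] there is $b$ such that $t_i^d(F)\le ad(i+b)$ for all $i$ and $d$, and
\item[(B)] for each $i$ there is $b_i$ such that $t_i^d(F)\le ad(i+1)+b_i$ for all $d$.
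\end{itemize}
\end{definition}

Using (A) for $i\ge b$ and (B) for $i<b$, we see that an $a$-bounded module satisfies
\begin{equation}\label{eq:bound}
t_i^d(F)\le 2ad(i+1)+b'\qquad\text{for all $i$ and $d$},
\end{equation}
for some constant $b'$. If two terms of a short exact sequence satisfy (A), so does the third one. Extensions of $a$-bounded modules are $a$-bounded, and so is the quotient of an $a$-bounded module by an $a$-bounded submodule.

\subsection{Coherent modules}

Let $B$ be a finite-dimensional semisimple superalgebra with the supergroup $G$. Put
\[
\calO(X)=\calO_B(X)=\Sym(X\ot B^*),
\]
and let $\rho\colon T(X)\to\calO(X)\ot B$ be the generic homomorphism. Then $\calO$ is a commutative algebra in the category of modules, with an action of $G$. For finite-dimensional $X$, the points of $\calO(X)$ are the homomorphisms $T(X)\to B$. We call a point \emph{degenerate} if it is not surjective.

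\begin{definition}
A \emph{coherent module} is a module $\calM$ with compatible actions of $\calO$ and $G$ by module maps, which is generated over $\calO$ by finitely many multilinear elements.
\end{definition}

Let $U_h$ be the $L$-space all of whose components are $\bbk^{h|h}$. A simple functor $\bigotimes_\sigma\mathbb S_{\lambda^\sigma}(X_\sigma)$ is nonzero on $U_h$ exactly when each diagram $\lambda^\sigma$ lies in the union of the first $h$ rows and the first $h$ columns \cite{BR}. By the Cauchy formula, the constituents of $\calO$ satisfy this condition for $h=\dim B$. If $\calM$ is generated in degrees at most $s$, its constituents satisfy it for $h=\dim B+s$. So there is a finite-dimensional \emph{test space} on which no nonzero subquotient of $\calM$ vanishes. Inclusions between subfunctors of $\calM$ may be checked on a test space. In particular, $\calO$-submodules of $\calM$ are finitely generated.

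We can now state the main technical result, which is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{th:technical}
For all $e,\ell\ge0$ there is a constant $a=a(e,\ell)$ with the following property. If $\dim B\le e$, $|L|\le\ell$, and $\calM$ is a coherent module, then every submodule of $\calM^G$ is $a$-bounded.
\end{theorem}

\begin{remark}\label{rem:induce}
The submodule is only required to be closed under substitutions, and not under multiplication by invariants. Note also that if $\calM$ is only $B^\times$-equivariant, then $\calM^{B^\times}$ is the module of $G$-invariants of the coherent module induced from $\calM$. So the theorem applies to $\calM^{B^\times}$ as well.
\end{remark}

\subsection{Invariants of the reductive group}

We begin with a standard description of degenerations of points.

\begin{lemma}\label{lm:ss}
The closure of the $G_0$-orbit of a point with nilpotent image contains zero. There are finitely many proper semisimple subalgebras of $B$ such that the closure of the $G_0$-orbit of any degenerate point contains a point with image in one of them.
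\end{lemma}

\begin{proof}
Write the image of a point as $B'\oplus J$, with $B'$ semisimple and $J$ its radical. The chain of $(B',B)$-bimodules $B\supset JB\supset J^2B\supset\cdots$ splits. So there are even orthogonal idempotents $\varepsilon_k$ with sum $1$, commuting with $B'$, such that $J^nB=\bigoplus_{k\ge n}\varepsilon_kB$. Conjugation by $\sum_k t^k\varepsilon_k$ fixes $B'$ and contracts $J$ to zero as $t\to0$. Finally, by the Skolem--Noether theorem, the semisimple subalgebras of $B$ form finitely many conjugacy classes.
\end{proof}

The next proposition is the source of all our numerical bounds.

\begin{proposition}\label{prop:reductive}
There is a constant $a$, depending only on $B$ and $|L|$, with the following property. For each coherent module $\calM$, which need only be $G_0$-equivariant, there is $b$ such that
\[
t_i^d\big((S^q\ot\calM)^{G_0}\big)\le ad(i+q+1)+b\qquad\text{for all $i$, $q$ and $d$}.
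\]
\end{proposition}

\begin{proof}
Put $h=\dim B$ and $U=U_h$. Choose a finite set of homogeneous generators of positive degree of $\calO(U)^{G_0}$, and let $c_1,\ldots,c_r$ be the even ones.

\emph{Step 1. There is $N$ such that, for every $d$, all $c_k^{Nd}$ are boundaries in $\calO(Q_d(U))^{G_0}$.}
Since $G_0$ is reductive, it suffices to show that they belong to the ideal $J_d\subset\calO(U)$ generated by the coordinates of $\rho(w)$ for the words $w$ of length $d+1$. We may work modulo the odd elements of $\calO(U)$, as they generate a nilpotent ideal independent of $d$.

Regard each $\rho(w)$ as an ordinary $h\times h$ matrix through the regular representation. A point at which all these matrices are nilpotent has nilpotent image, so $c_k$ vanishes there by Lemma~\ref{lm:ss}. Hence a power of $c_k$ lies in the ideal generated by finitely many non-leading coefficients $f$ of their characteristic polynomials. The traces of $\rho(w)^{d+1},\ldots,\rho(w)^{d+h}$ lie in $J_d$. The corresponding power sums in $h$ variables vanish simultaneously only at the origin. So they form a regular sequence, and their ideal contains all homogeneous symmetric polynomials of degree at least $h(d+h)$. Thus $f^{h(d+h)}\in J_d$ for each $f$, which gives the claim.

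\emph{Step 2. A bound for Koszul homology.}
For an $L$-space $Y$, put
\[
M(Y)=(S\ot\calM(U\oplus Y))^{G_0},\qquad C(Y)=(S\ot\calO(U\oplus Y))^{G_0}.
\]
These are bigraded by the degree in $U$ and the total degree $n$ in $S$ and $Y$. The indecomposables of $C(Y)$ form a functor of $Y$ whose constituents are nonzero for $Y=U$. So $C(Y)$ is generated in degrees at most $D$, with $D$ independent of $Y$.

Take for $Y$ a test space of $\calM$. Then $M(Y)$ is a finite module over a polynomial ring $\bbk[c_1,\ldots,c_r,z_1,\ldots,z_m]$, where each $z_k$ has $U$-degree at most $D$ and positive second degree. Take a finite bigraded free resolution of $M(Y)$ over this ring. Its part of second degree $n$ is a free resolution over $\bbk[c_1,\ldots,c_r]$, generated in $U$-degrees at most $Dn+b_0$ for some $b_0$. Consequently, in second degree $n$ the Koszul homology of $M(Y)$ with respect to $c_1^{Nd},\ldots,c_r^{Nd}$ is concentrated in $U$-degrees at most
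\begin{equation}\label{eq:Koszul}
Dn+b_0+Nd\sum_k\deg c_k .
\end{equation}
This homology is a functor of $Y$ whose constituents are nonzero on the test space. Therefore the same bound holds for every $Y$.

\emph{Step 3. Conclusion.}
Let $\calM$ be generated in degrees at most $s$, and put $K=(S^q\ot\calM(Q_d(V)))^{G_0}$. In homological degree $i$, the generators of $Q_d(V)$ of positive degree contribute at most $2di$ to the length. So each constituent of the functor $V\mapsto K_i$ occurs in the tensor product of $\calO(V)$ with a functor of degree at most $s+2di$. Put $V=U\oplus V'$, with $V'$ large. Then each constituent has a nonzero component of degree at most $s+2di$ in $V'$, and it suffices to bound the length in this part of $H_i(K)$.

Write $Q_d(V)=T(U\oplus Y)$. In the part just described, and in homological degrees at most $i$, the generators from $Y$ contribute at most $s+4di$ to the length. In particular, $n\le q+s+4di$.

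By Step 1, $c_k^{Nd}=\partial\eta_k$ with $\eta_k\in\calO(Q_d(U))^{G_0}$. Form the Koszul complex $K[\xi_1,\ldots,\xi_r]$ with $\partial\xi_k=c_k^{Nd}$. It retracts onto $K$ by $\xi_k\mapsto\eta_k$. Its $i$-th homology is filtered by subquotients of the Koszul homology of $K_0,\ldots,K_i$. By \eqref{eq:Koszul}, the length in question is at most
\[
D(q+s+4di)+b_0+Nd\sum_k\deg c_k+s+4di,
\]
so we may take $a=4D+4+N\sum_k\deg c_k$.
\end{proof}

\section{Invariants of the supergroup}\label{sec:super}

Taking $G$-invariants is not an exact functor. In this section, we show that this failure is confined to the degenerate points, and that invariants vanishing there to a high order are central polynomials. We assume that $B\ne0$ and that $X$ is finite-dimensional.

\subsection{The degenerate locus and absorption of traces}

Let $B$ have dimension $p_0|p_1$. Let $\nu$ be the rectangular diagram with $p_0+1$ rows and $p_1+1$ columns, and let $\lambda$ be $\nu$ with its corner removed. Put $k=|\lambda|$, and denote by $e_\nu\in\bbk S_{k+1}$ and $e_\lambda\in\bbk S_k$ the central idempotents. By the hook theorem \cite{BR}, $e_\nu$ kills $B^{\ot(k+1)}$, while $e_\lambda$ is nonzero on $B^{\ot k}$ and kills the $k$-th tensor power of every proper subspace of $B$.

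Put $\Lambda=\rho(T(X))$, and let $\Delta$ be the image of $e_\lambda\Lambda^{\ot k}$ in $\calO(X)\ot B^{\ot k}$. Define $\fb(X)$ as the ideal generated by the coordinates of the elements of $\Delta$. Then $\fb$ is a coherent ideal of $\calO$, and its zeros are exactly the degenerate points. The next lemma is a version of Razmyslov's argument \cite{Ra}.

\begin{lemma}\label{lm:Razmyslov}
Suppose that $B$ is simple. There is an $\calO(X)^G$-submodule $K\subset\Lambda\cap(\fb(X)\ot B)$ whose values at each nondegenerate point fill $B$.
\end{lemma}

\begin{proof}
Let $\alpha$ be an $\calO(X)$-linear operator on $\calO(X)\ot B$ preserving $\Lambda$, and write $\alpha_{(j)}$ for its action on the $j$-th tensor factor. Take the partial supertrace of the zero operator $e_\nu\alpha_{(k+1)}$ over the last factor. The character of $\nu$ restricts to that of $\lambda$, so the permutations from $S_k$ contribute a nonzero multiple of $\str(\alpha)e_\lambda$. Every other permutation contributes a multiple of some $\pi\alpha_{(j)}$, with $\pi\in S_k$ and $j\le k$. Multiplying on the left by $e_\lambda$, we get $\str(\alpha)\Delta\subset\Delta$.

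Taking $\alpha(z)=\pm uzv$ with $u,v\in\Lambda$, we see that $\Delta$ is stable under multiplication by $\tau(u)\tau(v)$. If $\tau(1)\ne0$, then $\alpha(z)=uz$ shows that it is stable under $\tau(u)$ as well. By Section~\ref{sec:groups} and the choice of $\Gamma$, these elements generate $\calO(X)^G$.

Let $K$ be the sum of the images of $\Delta$ under the maps $b_1\ot\cdots\ot b_k\mapsto\pm\alpha_1(b_1)\cdots\alpha_k(b_k)$, where each $\alpha_j$ has the form $z\mapsto\pm uzv$ with $u,v\in\Lambda$. At a nondegenerate point, $\Delta$ is nonzero and these operators span $\End(B)$, so the values of $K$ fill $B$.
\end{proof}

\subsection{A projective ideal}

\begin{lemma}\label{lm:projective}
There is a coherent ideal $\fn\subset\calO$ which is a projective $G$-module and vanishes only at degenerate points. Moreover, $\fn(X)$ contains even $G$-invariants $c_1,\ldots,c_r$ all of whose common zeros are degenerate.
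\end{lemma}

\begin{proof}
Suppose first that $B$ is simple. Let $B^\times\times B^\times$ act on $\calO(X)$ through left and right multiplication in $B$. The part of degree $m$ is a direct summand of a sum of copies of $(W^*)^{\ot m}\boxtimes W^{\ot m}$ and its parity shift, so the left action is semisimple. Let $\fn(X)$ be the sum of all simple projective submodules for the left action. It is a summand of a sum of modules $P\boxtimes W^{\ot m}$ with $P$ projective, and so is projective for the conjugation action. It is stable under the finite group $\Gamma$, and hence is a projective $G$-module. It is an ideal, because $\fn(X)\ot\calO(X)$ is projective and semisimple for the left action.

Consider an admissible homomorphism $T(X)\to T(X')$. Factor it through $T(X'\oplus X'')$, where $X''$ is a copy of $X'$, by replacing all letters but the first one in the image of each generator by their copies. The map $\calO(X)\to\calO(X')\ot\calO(X'')$ is equivariant for the left actions on $\calO(X)$ and $\calO(X')$. So $\fn(X)$ is sent to $\fn(X')\ot\calO(X'')$, and then to $\fn(X')$. Thus $\fn$ is a submodule.

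To see that $\fn\ne0$, take $X=\bbk$ and let $\omega$ be the product of all odd coordinates on $B$. For the left action, $\bbk\omega$ is $B_{\bar0}^\times$-stable, and the odd elements of $\fg$ act by vector fields giving all odd tangent directions at $1\in B$. Comparing the terms of lowest degree in the odd coordinates, we see that the projective module $U(\fg)\ot_{U(\fg_{\bar0})}\bbk\omega$ maps injectively to $\calO(X)$. Hence $\fn$ contains a nonzero multilinear function in unlabelled variables. At a nondegenerate point, we can substitute into it elements of $T(X)$ with any prescribed values, so $\fn$ does not vanish there.

Given a nondegenerate point, Lemma~\ref{lm:Razmyslov} provides a homogeneous $\kappa\in K$ such that $\tau(\kappa)$ is nonzero at it. The even invariant $\tau(\kappa)^2$ vanishes at all degenerate points, so one of its powers lies in $\fn(X)$. Finitely many such powers suffice.

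For $B=\bigoplus_j B_j$, we take $\fn=\bigotimes_j\fn_j\subset\bigotimes_j\calO_{B_j}=\calO$, and the products of the invariants found for the factors.
\end{proof}

\subsection{Lifting invariants}

\begin{lemma}\label{lm:lift}
Let $M$ be a finitely generated $G$-equivariant $\calO(X)$-module.
\begin{enumerate}
\item If $M\to M''$ is a surjection of such modules, then the image of $M^G$ contains $(\fb^nM'')^G$ for large $n$.
\item If an $\calO(X)^G$-submodule $K\subset M^G$ generates $M$ at every nondegenerate point, then $K$ contains $(\fb^nM)^G$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $c_1,\ldots,c_r$ from Lemma~\ref{lm:projective}. The ideal $\fa$ they generate contains a power of $\fb(X)$. Multiplication by $c_k$ on any equivariant module $M$ factors through the injective $G$-module $\fn(X)\ot M$, and so is zero on $H^1(G,M)$.

We claim that the map $H^1(G,\fa^nM)\to H^1(G,M)$ is zero for large $n$. We use only the property just established, and argue by induction on $r$, the case $r=0$ being trivial. Choose $m$ such that $c_r$ is injective on $c_r^mM$. Then the inclusion $c_r^{m+1}M\subset c_r^mM$ is isomorphic to multiplication by $c_r$ on $c_r^mM$, and is zero on $H^1$. Hence $H^1(G,M)$ embeds in $H^1(G,\overline M)$, where $\overline M=M/c_r^{m+1}M$. The image of $\fa^nM$ in $\overline M$ lies in $(c_1,\ldots,c_{r-1})^{n-m}\overline M$, so the claim follows by induction.

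Let $M'$ be the kernel of $M\to M''$. The obstruction in $H^1(G,M')$ to lifting an invariant of $\fa^nM''$ comes from $H^1(G,M'\cap\fa^nM)$. It vanishes for large $n$ by the Artin--Rees lemma and the claim. This proves (1).

For (2), note that $\calO(X)K$ contains $\fb^mM$ for some $m$, and apply (1) to the surjection onto $\calO(X)K$ from the free module on finitely many elements of $K$.
\end{proof}

Write $B=\bigoplus_j B_j$ with simple $B_j$, and let $\rho_j$ be the components of $\rho$. We call $c\in\calO_{B_j}(X)$ a \emph{central polynomial of $B_j$} if $c\ot1=\rho_j(w)$ for some $w\in T(X)$.

\begin{corollary}\label{cor:central}
There is an ideal $\fc\subset\calO(X)^G$ which is spanned by products of central polynomials of the $B_j$, and vanishes only at degenerate points.
\end{corollary}

\begin{proof}
For simple $B$, Lemmas~\ref{lm:Razmyslov} and~\ref{lm:lift}(2) give $(\fb(X)^n\ot B)^G\subset\Lambda$ for some $n$. So we can take $\fc=(\fb(X)^n)^G$, which contains $\tau(\kappa)^{2n}$ for all homogeneous $\kappa\in K$. In general, take the tensor product of these ideals.
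\end{proof}

\section{The bound for arbitrary submodules}\label{sec:proof}

In this section, we prove Theorem~\ref{th:technical} by induction on $\dim B$. There are finitely many $B$ of each dimension, so we may treat one of them at a time. If $B=0$, then $\calO=\bbk$ and $G=1$. Every submodule of $\calM$ is then coherent, and Proposition~\ref{prop:reductive} applies.

Now fix $B\ne0$ and $\ell$. All sets of labels below have at most $\ell+2\dim B$ elements. We choose $a$ so that, for such sets, it works in Proposition~\ref{prop:reductive} for $B$, and in Theorem~\ref{th:technical} for all algebras of smaller dimension.

\subsection{Modules supported at degenerate points}

\begin{proposition}\label{prop:degenerate}
If a coherent module $\calM$ is killed by a power of $\fb$, then every subquotient of $\calM^G$ is $a$-bounded.
\end{proposition}

\begin{proof}
It suffices to consider submodules. Let $B'$ run over the subalgebras of Lemma~\ref{lm:ss}, and let $\fp_{B'}$ be the kernel of $\calO\to\calO_{B'}$. Embed $(B')^\times$ in $G$ by $b\mapsto b+1-1_{B'}$. The factors of the $\fp_{B'}$-adic filtration of $\calM$ are finitely generated $(B')^\times$-equivariant $\calO_{B'}$-modules. By the induction hypothesis and Remark~\ref{rem:induce}, it is enough to show that
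\[
F_n=\calM^{G_0}\cap\bigcap_{B'}\fp_{B'}^n\calM
\]
vanishes for some $n$.

Evaluate everything on a test space $X$. Let $R$ be the even part of $\calO(X)$, and put $C=R^{G_0}$. The $F_n$ form a decreasing sequence of finite $C$-modules. Suppose that none of them is zero. Their supports stabilise; let $\fq$ be a minimal prime of the stable support. For large $n$, the modules $(F_n)_\fq$ have finite length, so they also stabilise. Thus there is an invariant $f$ whose image in the localisation at $\fq$ is nonzero and lies in all $(F_n)_\fq$.

The support $Z\subset\Spec R$ of $f$ is closed and $G_0$-stable, and its points are degenerate. Its image in $\Spec C$ is the support of $f$ over $C$, which contains $\fq$. By Lemma~\ref{lm:ss}, every closed point of that image comes from a point of $Z$ at which some $\fp_{B'}$ vanishes. By Chevalley's constructibility theorem, there is a prime in $Z$ that lies over $\fq$ and contains the even part of some $\fp_{B'}$. After localising at this prime, $f$ is nonzero and lies in $\fp_{B'}^n\calM(X)$ for all $n$. This contradicts Krull's intersection theorem.
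\end{proof}

\subsection{The module of all invariants}

For a label $l$ and a simple factor $B_j$, let $\fp_{l,j}\subset\calO$ be the ideal generated by the $B_j$-coordinates of the generators that carry $l$. It is a coherent ideal.

\begin{proposition}\label{prop:all}
For every coherent module $\calM$, the module $\calM^G$ is $a$-bounded.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:lift}(1), applied on a test space, a short exact sequence of coherent modules gives an exact sequence
\begin{equation}\label{eq:four}
0\to\calM_1^G\to\calM_2^G\to\calM_3^G\to F\to0
\end{equation}
in which $F$ is a subquotient of $(\calM_3/\fb^n\calM_3)^G$ for some $n$. By Proposition~\ref{prop:degenerate}, $F$ is $a$-bounded.

Apply this to the surjection $P_0\ot\calM\to\calM$, with kernel $\calM_1$. By \eqref{eq:CE}, we get
\[
t_i^d(\calM^G)\le\max\big(t_i^d((\chi\ot\calM)^{G_0}),\ t_{i-1}^d(\calM_1^G),\ t_i^d(F)\big).
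\]
Condition (B) now follows for all $\calM$ from Proposition~\ref{prop:reductive}, by induction on $i$.

It remains to prove (A). Call $\calM$ \emph{good} if $\calM^G$ satisfies (A). By \eqref{eq:four}, if two terms of a short exact sequence are good, so is the third one. For a set $\Theta$ of pairs $(l,j)$, put
\[
\calO_\Theta=\calO\Big/\sum_{(l,j)\in\Theta}\fp_{l,j},\qquad\text{so that}\qquad\calO_\Theta(X)=\Sym\Big(\bigoplus_\sigma X_\sigma\ot B_\sigma^*\Big).
\]
Here $B_\sigma$ is the sum of those $B_j$ for which $(l,j)\notin\Theta$ for all $l\in\sigma$. We prove, by descending induction on $\Theta$, that all coherent $\calO_\Theta$-modules are good. The case $\Theta=\varnothing$ is what we need.

\emph{Step 1. Free modules are good.}
Suppose that $\calE(X)$ is a free $\calO_\Theta(X)$-module for each finite-dimensional $X$. Filtering $\calE$ by the degrees of generators, we see that $\fn\calE$ has a finite $G$-stable filtration with factors of the form $\fn\calO_\Theta\ot E$. The projection $\calO(X)\to\calO_\Theta(X)$ splits, factor by factor, compatibly with the left and right actions. So $\fn\calO_\Theta$ is a direct summand of $\fn$ as a $G$-module, and $\fn\calE$ is a projective $G$-module.

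It follows that $(P_\bullet\ot\fn\calE)^G$ is a resolution of $(\fn\calE)^G$. By \eqref{eq:CE} and Proposition~\ref{prop:reductive},
\[
t_i^d((\fn\calE)^G)\le\max_{q\le i}t^d_{i-q}\big((S^q\ot\chi\ot\fn\calE)^{G_0}\big)\le ad(i+1)+b,
\]
so $\fn\calE$ is good. The quotient $\calE/\fn\calE$ is good by Proposition~\ref{prop:degenerate}.

\emph{Step 2. The fibre functor.}
Let $X^0$ be the $L$-space with $X^0_\sigma=B_\sigma$. Let $x_0$ be the point of $\calO_\Theta(X^0\oplus Y)$ that is tautological on $X^0$ and zero on $Y$. Denote by $\Phi_\calM(Y)$ the fibre of $\calM(X^0\oplus Y)$ at $x_0$. It is a polynomial functor of $Y$ of finite degree.

The module $\calM(X^0\oplus Y)$ is free at $x_0$. Indeed, the derivations that map each $(X^0\oplus Y)_\sigma$ linearly to $X^0_\sigma$ act on it, and give all tangent directions at $x_0$. If there were a nonzero relation between its minimal local generators, we could choose one whose coefficients vanish at $x_0$ to the smallest possible order. That order is positive, and applying a suitable derivation would lower it. Consequently, $\calM\mapsto\Phi_\calM$ is exact on coherent $\calO_\Theta$-modules.

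\emph{Step 3. If $\Phi_\calM=0$, then $\calM$ is good.}
Let $x$ be a nondegenerate point of $\calO_\Theta(X)$ at which no $\fp_{l,j}$ with $(l,j)\notin\Theta$ vanishes. The images of the $T(X)_\sigma$ are ideals of $B$, and $T(X)_\sigma$ contains the product of the $T(X)_{\{l\}}$ for $l\in\sigma$. So $x(T(X)_\sigma)=B_\sigma$ for all $\sigma$. Choose linear sections $w\colon B_\sigma\to T(X)_\sigma$, and consider the admissible homomorphisms
\begin{align*}
T(X)&\to T(X^0\oplus X), & y&\mapsto y+x(y),\\
T(X^0\oplus X)&\to T(X), & y&\mapsto y-w(x(y)),\quad b\mapsto w(b),
\end{align*}
where $y\in X_\sigma$, and both $b$ and $x(y)$ lie in $X^0_\sigma$. They are compatible with $x$ and $x_0$, and their composite is the identity of $T(X)$. So the fibre of $\calM(X)$ at $x$ is a retract of $\Phi_\calM(X)=0$.

By the Nullstellensatz on a test space, $\calM$ is killed by a product of powers of $\fb$ and of the $\fp_{l,j}$ with $(l,j)\notin\Theta$. It therefore has a finite filtration with each factor killed by one of these ideals. The factors are good by Proposition~\ref{prop:degenerate} and the induction on $\Theta$.

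\emph{Step 4. The shift.}
Define
\[
(\Sigma\calM)(X)=\calM(X^0\oplus X)\ot_{\calO_\Theta(X^0)}\bbk,
\]
using the tautological point of $\calO_\Theta(X^0)$. Let $G$ act simultaneously on $\calM$ and on $X^0$. This action fixes the tautological point, so $\Sigma\calM$ is a coherent $\calO_\Theta$-module, and there is a natural morphism $\calM\to\Sigma\calM$. By Step 2, the graded $\calO_\Theta(X)$-module $(\Sigma\calM)(X)$ is free at the origin, and hence free. So $\Sigma\calM$ is good by Step 1.

The fibre $\Phi_{\Sigma\calM}(Y)$ involves two copies of $X^0$. Subtracting the other copy from the one used for the shift, we identify the map $\Phi_\calM(Y)\to\Phi_{\Sigma\calM}(Y)$ with the natural inclusion $\Phi_\calM(Y)\to\Phi_\calM(X^0\oplus Y)$. If $\Phi_\calM\ne0$, the cokernel of this inclusion has smaller degree in $Y$ than $\Phi_\calM$, the zero functor having degree $-1$. By exactness of $\Phi$, Step 3 and induction on that degree, the kernel and the cokernel of $\calM\to\Sigma\calM$ are good. Hence $\calM$ is good.
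\end{proof}

\subsection{Marking a variable}

Call a submodule $F\subset\calM^G$ \emph{stable at $j$} if each $F(X)$ is closed under multiplication by the central polynomials of $B_j$. The following lemma, which is the reason for introducing labels, reduces the problem to stable submodules.

\begin{lemma}\label{lm:mark}
Let $F\subset\calM^G$ be a submodule, and let $B_j$ be a simple factor of $B$. After adding two labels, one can find a coherent module $\calM'$ and a submodule $F'\subset(\calM')^G$ such that
\begin{enumerate}
\item $F'$ is stable at $j$, and at every index at which $F$ is stable;
\item if $F'$ is $a$-bounded, then so is $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Denote the new labels by $\mathsf e$ (early) and $\mathsf m$ (marked), and call a generator marked if it carries $\mathsf m$. Admissible homomorphisms do not decrease the degree in the marked generators. So we obtain a coherent module $\calM'$ by taking the quotient of
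\[
(\fp_{\mathsf e,j}+\fp_{\mathsf m,j})\calM\big/\fp_{\mathsf e,j}\calM
\]
by its part of degree at least two in the marked generators. Let $F'$ be the image in $\calM'$ of $F\cap(\fp_{\mathsf e,j}+\fp_{\mathsf m,j})\calM$. It inherits all stability properties of $F$.

The space $\calM'(X)$ is spanned by the products $yf$, where $y$ is a $B_j$-coordinate of a marked generator and $f\in\calM(X)$ involves no marked generators. Suppose that $\rho_j(w)=c\ot1$. Consider the admissible derivation that sends each marked generator $x$ to $wx$ and kills the other generators. It sends $y$ to $cy$ and $f$ to zero, so it acts on $\calM'(X)$ as multiplication by $c$. Since it preserves $F'(X)$, we get (1).

To prove (2), consider the part of $F(Q_d(V))$ that is multilinear in letters $v_1,\ldots,v_n$. Let $\fq_t\subset\calO(Q_d(V))$ be the ideal generated by the $B_j$-coordinates of the generators involving at least one of $v_1,\ldots,v_t$. Intersecting with the subcomplexes
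\[
0=\fq_0\calM\subset\fq_1\calM\subset\cdots\subset\fq_n\calM\subset\calM,
\]
all evaluated on $Q_d(V)$, gives a finite filtration of our complex.

Fix $t$ with $1\le t\le n$. Give the label $\mathsf e$ to $v_1,\ldots,v_{t-1}$ and the label $\mathsf m$ to $v_t$. Then $\fq_{t-1}=\fp_{\mathsf e,j}$ and $\fq_t=\fp_{\mathsf e,j}+\fp_{\mathsf m,j}$, and multilinear elements have degree one in the marked generators. So the $t$-th factor of the filtration is the multilinear part of $F'(Q_d(V))$ for this labelling.

The last factor is the multilinear part of $F''(Q_d(V))$, where $F''$ is the image of $F$ in the quotient of $\calM$ by the ideal of all $B_j$-coordinates. That quotient is supported at degenerate points, so $F''$ is $a$-bounded by Proposition~\ref{prop:degenerate}. Neither $F'$ nor $F''$ depends on $n$ or $t$, and we conclude that $t_i^d(F)\le\max(t_i^d(F'),t_i^d(F''))$.
\end{proof}

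\begin{proof}[Proof of Theorem~\ref{th:technical}]
Let $F\subset\calM^G$ be a submodule. We apply Lemma~\ref{lm:mark} once for each simple factor of $B$. This adds at most $2\dim B$ labels, and allows us to assume that $F$ is stable at all indices. We may also replace $\calM$ by the coherent module $\calO F$.

Let $X$ be a test space, and let $\fc$ be the ideal of Corollary~\ref{cor:central}. Then $\fc F(X)\subset F(X)$ is an $\calO(X)^G$-module that generates $\calM(X)$ at every nondegenerate point. By Lemma~\ref{lm:lift}(2), $F$ contains $(\fb^n\calM)^G$ for some $n$. This submodule is $a$-bounded by Proposition~\ref{prop:all}. The quotient of $F$ by it embeds in $(\calM/\fb^n\calM)^G$, and is $a$-bounded by Proposition~\ref{prop:degenerate}. Hence $F$ is $a$-bounded.
\end{proof}

\section{Rates of Veronese powers}\label{sec:rates}

\subsection{The upper bound}

From now on, $L=\varnothing$. We first apply Theorem~\ref{th:technical} to relatively free algebras. Note that the right submodules of $\calP$ are precisely the T-spaces of the variety.

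\begin{proposition}\label{prop:Tspaces}
Let $\calP$ be the operad of a proper variety of exponent $e$. Every subquotient of the right $\Ass$-module $\calP$ is $a(e,0)$-bounded.
\end{proposition}

\begin{proof}
Take $A$ from Theorem~\ref{th:KGZ}. It is enough to evaluate multilinear operations on elements of $J$ and of the simple factors. If a product of such elements is nonzero, the distinct simple factors involved, listed in the order of their first occurrence, satisfy $B_{j_1}J\cdots JB_{j_s}\ne0$. So an operation vanishes on $A$ as soon as it vanishes on all subalgebras $A'=B\oplus J$, where $B$ is a sum of simple factors with $\dim B\le e$. Thus $\calP$ embeds in the direct sum of the images $\Lambda_{A'}$ of the generic homomorphisms
\[
T(X)\to\calO_{A'}(X)\ot A',\qquad\calO_{A'}(X)=\Sym(X\ot(A')^*).
\]

The homomorphisms $B\to A'\to B$ make $\calO_{A'}$ an augmented $\calO_B$-algebra. Its augmentation ideal $\mathfrak j$ is generated by the $J$-coordinates. If $J^n=0$, the elements of $\Lambda_{A'}$ have degree less than $n$ in these coordinates. Hence $\Lambda_{A'}$ embeds in the $B^\times$-invariants of $(\calO_{A'}/\mathfrak j^n)\ot A'$, which is a finitely generated equivariant $\calO_B$-module. By Theorem~\ref{th:technical} and Remark~\ref{rem:induce}, all submodules of $\Lambda_{A'}$ are $a(e,0)$-bounded. The statement follows by taking extensions and quotients.
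\end{proof}

We are now in a position to prove the main result of the paper.

\begin{theorem}\label{th:upper}
For each $e\ge0$ there is a constant $C(e)$ with the following property. If $\calP$ is the operad of a proper variety of associative algebras of exponent $e$ over a field of characteristic zero, then there is $b$ such that
\[
r(\calP^{[d]})\le C(e)+\frac bd\qquad\text{for all }d\ge1 .
\]
In particular, $\calP$ has finite rate: its minimal model has finitely many generators in each homological degree $i$, and their arities are bounded by a linear function of $i$.
\end{theorem}

\begin{proof}
Put $a=a(e,0)$. As a right $\Ass^{[d]}$-module, $\calP^{[d]}$ is a direct summand of $\calP$. By Proposition~\ref{prop:Tspaces} and \eqref{eq:bound}, there is $b\ge0$ such that $\Tor_q^{\Ass^{[d]}}(\calP^{[d]})$ is concentrated in arities at most $2ad(q+1)+b$, for all $q$ and $d$. For $q\ge1$, its weights are therefore at most $(4a+b/d)q$. Lemma~\ref{lm:change} gives the statement with $C(e)=4a$.
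\end{proof}

\begin{remark}
The improvement is a real one, since $r(\calP)$ itself is not bounded in terms of $e$. For instance, the identity $x_1\cdots x_m=0$ defines a variety of exponent $0$ whose operad has rate at least $m-2$.
\end{remark}

\subsection{The lower bound}

We conclude by showing that a large exponent always prevents further improvement. Let $UT_n$ be the algebra of upper triangular $n\times n$ matrices. Its T-ideal is $I_{\mathrm{com}}^n$, where $I_{\mathrm{com}}$ is the commutator ideal \cite[Ch.~4]{GZ}.

\begin{theorem}\label{th:lower}
Let $\calP$ be the operad of a proper variety of exponent $e$, and let $n\ge0$ be the largest integer for which the variety contains $UT_n$. Then for all sufficiently large $d$,
\[
r(\calP^{[d]})\ge\lfloor n/2\rfloor-1\ge\frac{\sqrt e}{4}-2 .
\]
\end{theorem}

\begin{proof}
Let $I$ be the T-ideal of the variety. The even part of a simple superalgebra of dimension $e_j$ contains the algebra of $k_j\times k_j$ matrices for some $k_j\ge\sqrt{e_j}/2$. So in Theorem~\ref{th:KGZ}(3) we have $I_j\subset I_{\mathrm{com}}^{k_j}$, and $n\ge\sum_j k_j\ge\sqrt e/2$. This gives the second inequality, which is trivial for $e<2$.

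For the first one, we may assume that $w=\lfloor n/2\rfloor\ge3$. We shall find a minimal relation of $\calP^{[d]}$ of weight $w$. A multilinear element of $I\subset I_{\mathrm{com}}^n$ is a combination of products containing $n$ commutators of variables. So it vanishes on any upper triangular matrix units of which fewer than $n$ are off the diagonal.

Some multilinear $f\in I$ has a nonzero value on matrix units of $UT_{n+1}$. By the previous paragraph, these must be $E_{01},\ldots,E_{n-1,n}$, together with some number $m_j$ of copies of each $E_{jj}$. We can increase any $m_j$ by one, keeping the value nonzero: multiply the variable evaluated at an adjacent off-diagonal unit by a new variable evaluated at $E_{jj}$. For $d\ge4$ we have $wd+1\le n+(n+1)(d-2)/2$. So for all large $d$ we can arrange that $f$ has arity $wd+1$ and that all $m_j<d/2$.

Let $\mu$ be the generator of $\Ass^{[d]}$. Suppose that $f$ lies in the ideal of $\Ass^{[d]}$ generated by the identities of smaller weight. Then it is a combination of permutations of elements $g\circ_k\mu$ and $\mu\circ_kg$, with $g\in I$. Let us evaluate these on our matrix units.

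Since $m_{j-1}+m_j<d$, a nonzero product of $d+1$ of the units involves at least two off-diagonal ones. Hence in $g\circ_k\mu$ the operation $g$ receives either a zero argument or fewer than $n$ off-diagonal units, and the value is zero. For $\mu\circ_kg$ to be nonzero, $g$ must receive all $n$ off-diagonal units, and the remaining $d$ units must be copies of $E_{00}$ and $E_{nn}$. This is impossible, because $m_0+m_n<d$.

So $f$ evaluates to zero, a contradiction. Thus $H_2(\mathsf B(\calP^{[d]}))$ is nonzero in weight $w$, and $r(\calP^{[d]})\ge w-1$.
\end{proof}

In particular, if $\calP$ is the operad of identities of $n\times n$ matrices with $n\ge6$, the rates of the operads $\calP^{[d]}$ are bounded, but only finitely many of these operads can be quadratic.

\end{document}
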